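# A short proof of energy quantisation for prestrained thin films

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewicka characterised the prestrained films whose minimal elastic energy is $O(h^{2n+2})$ in the thickness $h$, both by the vanishing of curvatures and by the existence of approximate isometric immersions. Her proof reads the curvature off a hierarchy of Γ-limits. We give a direct proof that uses neither Γ-convergence nor the geometric rigidity estimate. It rests on a local inequality that bounds every derivative of the curvature by a power of the elastic energy. We also shorten the derivation of the Γ-limits, and we determine what remains true when the midplate has holes.

## 1. Introduction

Let $\omega\subset\mathbb R^2$ be a bounded connected Lipschitz domain and let $\Omega^h=\omega\times(-h/2,h/2)$, with points $x=(x',t)$. Let $G$ be a smooth Riemannian metric on $\overline{\Omega^1}$. For $u\in H^1(\Omega^h;\mathbb R^3)$ put
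$$\mathcal E^h(u)=\frac1h\int_{\Omega^h}W(\nabla u\,G^{-1/2})\,dx .$$
The Borel function $W:\mathbb R^{3\times3}\to[0,\infty]$ vanishes on $SO(3)$, is $C^2$ near $SO(3)$, and satisfies, for some $c>0$,
$$W(QF)=W(F)\quad(Q\in SO(3)),\qquad W(F)\ge c\operatorname{dist}^2(F,SO(3)).$$

Tensor indices $i,j$ run over $1,2$, and $a,b,c,d$ run over $1,2,3$. We write $\partial_3=\partial_t$ and $G_0=G(\cdot,0)$. The upper left $2\times2$ block of a matrix $X$ is $X_{\rm tan}$. With the Christoffel matrices $(\Gamma_a)_{bc}=\Gamma^b_{ac}$, the curvature of $G$ is
$$[R_{ab,cd}]_{a,b}=G\,(\partial_c\Gamma_d-\partial_d\Gamma_c+\Gamma_c\Gamma_d-\Gamma_d\Gamma_c).$$

The following is the main theorem of Lewicka [L, Theorem 1.1].

**Theorem 1.** *Let $n\ge2$. If $\omega$ is simply connected, the following are equivalent.*

**(i)** *On $\omega\times\{0\}$ we have $R_{12,12}=R_{12,13}=R_{12,23}=0$, and $\partial_3^kR_{i3,j3}=0$ for $0\le k\le n-2$.*

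**(ii)** *$\inf\mathcal E^h\le Ch^{2(n+1)}$ as $h\to0$.*

**(iii)** *There are smooth $y_0,b_1,\dots,b_{n+1}:\bar\omega\to\mathbb R^3$ such that $B_0=[\nabla y_0,b_1]$ and $B_k=[\nabla b_k,b_{k+1}]$ satisfy $\det B_0>0$ and*
$$\Big(\sum_{k=0}^n\frac{t^k}{k!}B_k\Big)^T\Big(\sum_{k=0}^n\frac{t^k}{k!}B_k\Big)=G+O(h^{n+1})\quad\text{on }\Omega^h .$$

*Without simple connectivity, (ii)⇔(iii)⇒(i) still holds.*

The 2018 text of [L] assumes only that $\omega$ is connected. However, (i) implies neither (ii) nor (iii) on an annulus (Section 4). So Theorem 1 contains every implication that is true in that generality.

### Previous work

The scalings $h^2$ and $h^4$ were analysed by Lewicka and Pakzad [LP], Bhattacharya, Lewicka and Schäffner [BLS], Lewicka, Raoult and Ricciotti [LRR], and Lewicka and Lučić [LL]. Maor and Shachar [MS] related these two scalings to curvature in every dimension, using a Γ-limit on small balls. Kupferman and Maor [KM] relate energy and curvature in a linearised regime. The monograph [L2] covers the field.

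The only proof for general $n$ known to me is that of [L]. It is an induction whose base case is imported from [LL]. Its step (ii)⇒(i) passes through geometric rigidity, approximation by rotation fields, compactness, and the Γ-liminf inequality. Conditions (i) and (iii) are related by five lemmas involving iterated covariant derivatives and the second Bianchi identity.

### What is new

Section 2 gives a complete proof of the equivalence without any of these ingredients.

- The implication (ii)⇒(i) follows, for all $n$ at once, from one local inequality (Lemma 2). The inequality loses an arbitrarily small power. This makes it easy to prove, and the loss is harmless because orders of vanishing are integers.
- The implication (i)⇒(iii) follows by comparing the curvature of $G$ with that of a flat metric $\nabla Y^T\nabla Y$. Only one term of the curvature formula contributes.

Section 3 is not needed for the equivalence. It reproves the remaining theorems of [L], which identify the Γ-limit, with a simpler compactness argument and recovery sequence. Section 4 treats midplates with holes.

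The truncation and harmonic replacement in Lemma 2 come from Friesecke, James and Müller [FJM]. They were adapted to metrics in [LP, Section 3], to show that nonzero curvature forces positive energy. We make that argument quantitative by interpolation. Localising to balls of radius comparable to $h$ is an idea of [MS].

### Standard facts used

Let $\mathbb B\subset\mathbb R^3$ be the unit ball and $\mathbb B'=\frac12\mathbb B$.

- **Truncation** [FJM, Proposition A.1]. For $u\in H^1(\mathbb B;\mathbb R^3)$ and $\lambda>0$ there is $\bar u$ with $|\nabla\bar u|\le C\lambda$ and $\int|\nabla u-\nabla\bar u|^2\le C\int_{\{|\nabla u|>\lambda\}}|\nabla u|^2$. Here $C$ is absolute.
- **Piola identity.** $\int_{\mathbb B}\operatorname{cof}\nabla u:\nabla z=0$ for Lipschitz $u$ and $z\in H_0^1$.
- **Interior regularity** [GT, Theorem 8.10]. A weak solution of a scalar elliptic equation $\operatorname{div}(\Lambda\nabla w)=0$ in $\mathbb B$ satisfies $\|\nabla w\|_{C^N(\mathbb B')}\le C_N\|\nabla w\|_{L^2(\mathbb B)}$. The constant depends only on $N$, the ellipticity, and bounds on finitely many derivatives of $\Lambda$.
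- **Interpolation** [AF, Theorem 5.2]. On $\mathbb B'$ we have $\|f\|_{H^l}\le C\|f\|_{L^2}^{1-l/N}\|f\|_{H^N}^{l/N}$ for $0\le l\le N$.
- **Frobenius.** On a simply connected planar domain, a smooth system $\partial_iB=B\Gamma_i$ with $\partial_1\Gamma_2-\partial_2\Gamma_1+\Gamma_1\Gamma_2-\Gamma_2\Gamma_1=0$ has a solution with any prescribed value at one point.

## 2. Proof of the equivalence

### 2.1. Energy controls curvature

**Lemma 2.** *Let $\mathcal G$ be a family of metrics on $\mathbb B$ that is uniformly positive definite and bounded in every $C^N$. For each integer $k\ge0$ and each $\theta\in(0,1)$ there is $C$ such that, for all $g\in\mathcal G$ and $u\in H^1(\mathbb B;\mathbb R^3)$,*
$$|\partial^kR(g)(0)|\le C\varepsilon^\theta,\qquad\text{where }\ \varepsilon=\big\|\operatorname{dist}(\nabla u\,g^{-1/2},SO(3))\big\|_{L^2(\mathbb B)} .$$
*Here $\partial^kR(g)$ is any partial derivative of order $k$ of any curvature component of $g$.*

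*Proof.* The left side is bounded on $\mathcal G$, so we may assume that $\varepsilon$ is small. Put $\delta=\operatorname{dist}(\nabla u\,g^{-1/2},SO(3))$. For a large fixed $\lambda$ we have $|\nabla u|\le C\delta$ wherever $|\nabla u|>\lambda$. By truncation we may therefore assume $|\nabla u|\le C$, at the cost of a constant factor in $\varepsilon$.

Let $\Lambda=\sqrt{\det g}\,g^{-1}$. Every $F\in SO(3)g^{1/2}$ satisfies $F\Lambda=\operatorname{cof}F$ and $F^TF=g$. Since $\nabla u$ is bounded,
$$|\nabla u\,\Lambda-\operatorname{cof}\nabla u|+|\nabla u^T\nabla u-g|\le C\delta .$$
Write $u=w+z$, with $z\in H^1_0$ and $\operatorname{div}(\nabla w\,\Lambda)=0$ row by row. By the Piola identity,
$$\int_{\mathbb B}\nabla z\,\Lambda:\nabla z=\int_{\mathbb B}(\nabla u\,\Lambda-\operatorname{cof}\nabla u):\nabla z .$$
Hence $\|\nabla z\|_{L^2}\le C\varepsilon$, and interior regularity gives $\|\nabla w\|_{C^N(\mathbb B')}\le C_N$. So $f=\nabla w^T\nabla w-g$ satisfies
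$$\|f\|_{L^2(\mathbb B')}\le C\varepsilon,\qquad \|f\|_{H^N(\mathbb B')}\le C_N\quad\text{for every }N .$$
By Sobolev embedding and interpolation with $N$ large,
$$\|f\|_{C^{k+2}(\mathbb B')}\le C\|f\|_{H^{k+4}(\mathbb B')}\le C\varepsilon^{1-(k+4)/N}\le C\varepsilon^\theta .$$

Thus $g+f=\nabla w^T\nabla w$ is a uniformly positive definite metric on $\mathbb B'$. It is flat, being a pullback of the Euclidean metric. Since $\partial^kR(g)(0)$ is a smooth function of the derivatives of $g$ at $0$ of order at most $k+2$,
$$|\partial^kR(g)(0)|=|\partial^kR(g)(0)-\partial^kR(g+f)(0)|\le C\varepsilon^\theta.\qquad\square$$

### 2.2. (ii)⇒(i)

We need only that $\mathcal E^h(u^h)\le Ch^{2\sigma}$ for some maps $u^h$ and some real $\sigma>n$. Choose $\tau,\theta\in(0,1)$ with $\theta(\sigma-\tau)>n$, and fix $x_0\in\omega\times\{0\}$.

For small $h$, the film $\Omega^h$ contains at least $ch^{2\tau-2}$ disjoint balls of radius $r=h/2$ centred within distance $h^\tau$ of $x_0$. On one of them, with centre $x_h$, the integral of $W(\nabla u^hG^{-1/2})$ is at most $Ch^{2\sigma+3-2\tau}$. Apply Lemma 2 to
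$$g(\xi)=G(x_h+r\xi),\qquad u(\xi)=r^{-1}u^h(x_h+r\xi).$$
Then $\varepsilon\le Ch^{\sigma-\tau}$ and $R(g)(\xi)=r^2R(G)(x_h+r\xi)$. For $k\le n-2$ we obtain
$$|\partial^kR(G)(x_h)|\le Ch^{\theta(\sigma-\tau)-k-2}\longrightarrow0 .$$
Since $x_h\to x_0$, the curvature and all its derivatives up to order $n-2$ vanish at $x_0$. This proves (i). $\square$

### 2.3. (iii)⇒(ii)

Say that a smooth map $Y:\overline{\Omega^1}\to\mathbb R^3$ has **order $m$** if $\det\nabla Y>0$ at $t=0$ and $\nabla Y^T\nabla Y=G+O(t^m)$. Condition (iii) says exactly that a map of order $n+1$ exists. Indeed, given the fields, take
$$Y=y_0+\sum_{k=1}^{n+1}\frac{t^k}{k!}b_k. \tag{1}$$
Conversely, given $Y$, take its Taylor coefficients in $t$.

For such a map and small $h$, polar decomposition gives, on $\Omega^h$,
$$W(\nabla Y G^{-1/2})=W\big((G^{-1/2}\nabla Y^T\nabla Y G^{-1/2})^{1/2}\big)=W\big(I+O(h^{n+1})\big)=O(h^{2n+2}).\qquad\square$$

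### 2.4. (i)⇒(iii)

**Step 1: a parallel frame.** We solve, on $\omega$,
$$B_0=[\nabla y_0,b_1],\qquad \partial_iB_0=B_0\Gamma_i,\qquad B_0^TB_0=G_0,\qquad\det B_0>0. \tag{2}$$
Here and in Step 2, the $\Gamma_a$ are evaluated at $t=0$.

By (i), $R_{ab,12}=R_{12,ab}=0$ on the midplate. By Frobenius, $\partial_iB_0=B_0\Gamma_i$ has a solution equal to $G_0^{1/2}$ at one point. Both $B_0^TB_0$ and $G_0$ solve $\partial_iX=\Gamma_i^TX+X\Gamma_i$, so they coincide, and then $\det B_0>0$ by continuity. The symmetry $\Gamma_ae_b=\Gamma_be_a$ gives $\partial_1(B_0e_2)=\partial_2(B_0e_1)$, so $y_0$ exists. This is the only step that uses simple connectivity.

**Step 2: a map of order 2.** By (2), $B_0$ and all its derivatives are bounded, so $y_0$ and $B_0$ are smooth up to the Lipschitz boundary. Put
$$Y=y_0+tB_0e_3+\tfrac12t^2B_0\Gamma_3e_3 .$$
Since $\Gamma_ie_3=\Gamma_3e_i$, we have $\nabla Y=B_0(I+t\Gamma_3)+O(t^2)$. Therefore
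$$\nabla Y^T\nabla Y=G_0+t(\Gamma_3^TG_0+G_0\Gamma_3)+O(t^2)=G+O(t^2).$$

**Step 3: raising the order.** Let $Y$ be any map of order $m\ge2$, with $B_0=\nabla Y(\cdot,0)$. By Taylor's formula,
$$\nabla Y^T\nabla Y=G+2t^mD(x')+t^{m+1}\cdot(\text{smooth}), \tag{3}$$
with $D$ smooth and symmetric. For every metric $g$,
$$R_{i3,j3}(g)=\tfrac12\big(\partial_{j3}g_{i3}+\partial_{i3}g_{j3}-\partial_{ij}g_{33}-\partial_{33}g_{ij}\big)+\Phi_{ij}(g,\partial g),$$
where $\Phi_{ij}$ is a universal smooth function. Apply this to $G$ and to the metric $\nabla Y^T\nabla Y$, which is flat near $t=0$, and subtract. By (3), all terms except the one with $\partial_{33}$ differ by $O(t^{m-1})$. Hence $R_{i3,j3}(G)=m(m-1)t^{m-2}D_{ij}+O(t^{m-1})$, and so
$$m!\,D_{ij}=\partial_3^{m-2}R_{i3,j3}(\cdot,0). \tag{4}$$

If $m\le n$, then (i) and (4) give $D_{\rm tan}=0$. Thus $D=\operatorname{sym}(\nu\otimes e_3)$ with $\nu=(2D_{13},2D_{23},D_{33})$. Replace $Y$ by
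$$Y-\frac{t^{m+1}}{m+1}B_0^{-T}\nu .$$
This changes $\nabla Y^T\nabla Y$ by $-2t^mD+O(t^{m+1})$, so the new map has order $m+1$. Doing this for $m=2,\dots,n$ proves (iii). $\square$

The three conditions are now proved equivalent for simply connected $\omega$. Quantisation comes with the proof: since Section 2.2 needs only $\sigma>n$, any bound $\inf\mathcal E^h=O(h^{2\sigma})$ with $\sigma>n$ improves itself to $O(h^{2n+2})$.

## 3. The Γ-limit

In this section $\omega$ need not be simply connected. Assume (iii), put $m=n+1$, and take $Y$ and $D$ from (1) and (3). For symmetric matrices $E$ and $X$ define
$$q(x',E)=D^2W(I)(\tilde E,\tilde E),\quad\text{where }\tilde E=G_0^{-1/2}EG_0^{-1/2},\qquad \mathcal Q_2(x',X)=\min_{E_{\rm tan}=X}q(x',E).$$
Both forms are uniformly positive definite. So $\|X\|_{\mathcal Q}^2=\int_\omega\mathcal Q_2(x',X)\,dx'$ defines an equivalent Hilbert norm on $L^2(\omega;\mathbb R^{2\times2}_{\rm sym})$. Let $P$ be the orthogonal projection onto
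$$\mathcal S=\text{closure of }\{\operatorname{sym}(\nabla y_0^T\nabla w):w\in H^1(\omega;\mathbb R^3)\}.$$

Let $\mathcal V$ be the space of $V\in H^2(\omega;\mathbb R^3)$ with $\operatorname{sym}(\nabla y_0^T\nabla V)=0$. Each $V\in\mathcal V$ determines a unique $p\in H^1(\omega;\mathbb R^3)$ with $\operatorname{sym}(B_0^T[\nabla V,p])=0$. Put
$$\kappa(V)=\operatorname{sym}(\nabla y_0^T\nabla p+\nabla V^T\nabla b_1),\qquad K=[\partial_3^{n-1}R_{i3,j3}(\cdot,0)]_{i,j},$$
$$\mathcal I(V)=\tfrac1{24}\|\kappa(V)+\alpha_nK\|^2_{\mathcal Q}+\beta_n\|K-PK\|^2_{\mathcal Q}+\gamma_n\|PK\|^2_{\mathcal Q},$$
and set $\mathcal I=\infty$ outside $\mathcal V$. With $c_n^{-1}=2^{2n+3}(2n+3)((n+1)!)^2$, the coefficients are
$$\begin{aligned}
&\alpha_n=0,&&\beta_n=c_n,\quad\gamma_n=c_n\frac{(n+1)^2}{(n+2)^2}&&(n\text{ odd}),\\
&\alpha_n=\frac3{2^n(n+3)(n+1)!},&&\beta_n=\gamma_n=c_n\frac{n^2}{(n+3)^2}&&(n\text{ even}).
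\end{aligned}$$
Finally, define the scaled displacement
$$V^h[u]=\frac1{h^{n+1}}\int_{-h/2}^{h/2}\Big(u-y_0-\sum_{k=1}^n\frac{t^k}{k!}b_k\Big)dt .$$

**Theorem 3** ([L, Theorems 1.2 and 1.3]).

**(a)** *If $\mathcal E^h(u^h)\le Ch^{2m}$, there are proper rigid motions $\rho^h$ such that a subsequence of $V^h[\rho^h\circ u^h]$ converges in $H^1(\omega)$ to some $V\in\mathcal V$.*

**(b)** *If $V^h[u^h]\to V$ in $H^1(\omega)$, then $\liminf h^{-2m}\mathcal E^h(u^h)\ge\mathcal I(V)$.*

**(c)** *For each $V\in\mathcal V$ there are $u^h$ with $V^h[u^h]\to V$ in $H^1(\omega)$ and $h^{-2m}\mathcal E^h(u^h)\to\mathcal I(V)$.*

**(d)** $2K=2\operatorname{sym}(\nabla y_0^T\nabla b_m)+\sum_{k=1}^n\binom mk\nabla b_k^T\nabla b_{m-k}-\partial_3^mG(\cdot,0)_{\rm tan}$.

Since $\mathcal I\ge\gamma_n\|K\|^2_{\mathcal Q}$, it follows that $\inf\mathcal E^h$ is comparable to $h^{2n+2}$ whenever $K\not\equiv0$.

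Formula (4) says that $K=m!\,D_{\rm tan}$, which is (d) by Leibniz's rule. We turn to (a)–(c).

### 3.1. Two identities

We regard functions on $\Omega^h$ as functions of $(x',s)\in\Omega^1$, where $s=t/h$. The norm $\|\cdot\|$ is that of $L^2(\Omega^1)$, and $\int ds$ is over $(-\frac12,\frac12)$. The symbol $\nabla=(\nabla',\partial_3)$ still denotes the gradient in the original variables, so $\partial_s=h\partial_3$.

The first identity is
$$\mathcal I(V)=\min_{S\in\mathcal S}\frac12\int\|S+s\kappa(V)+s^mD_{\rm tan}\|_{\mathcal Q}^2\,ds\qquad(V\in\mathcal V). \tag{5}$$
To check it, let $\mu_k=\int s^kds$. This equals $2^{-k}/(k+1)$ for even $k$ and $0$ for odd $k$. The polynomials $1$, $s$ and $s^m-\mu_m-12\mu_{m+1}s$ are orthogonal, so the expression being minimised equals
$$\tfrac12\|S+\mu_mD_{\rm tan}\|^2_{\mathcal Q}+\tfrac1{24}\|\kappa(V)+12\mu_{m+1}D_{\rm tan}\|^2_{\mathcal Q}+\tfrac12(\mu_{2m}-\mu_m^2-12\mu_{m+1}^2)\|D_{\rm tan}\|^2_{\mathcal Q}.$$
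The minimiser is $S=-\mu_mPD_{\rm tan}$. Substituting $D_{\rm tan}=K/m!$ gives the stated coefficients.

For the second identity, write $u^h=Y+h^nv^h$ and $\bar v^h=\int v^hds$. Then $V^h[u^h]-\bar v^h\to0$ in $C^1(\bar\omega)$. Define the linear strain $\ell^h=h^{-1}\operatorname{sym}(\nabla Y^T\nabla v^h)$. By (3),
$$E^h:=\frac{(\nabla u^h)^T\nabla u^h-G}{2h^m}=\ell^h+s^mD+\tfrac12h^{n-1}(\nabla v^h)^T\nabla v^h+O(h). \tag{6}$$
On sets where $h^n\nabla v^h\to0$ uniformly, we have $\det\nabla u^h>0$ and $h^mE^h\to0$ uniformly. On such sets, polar decomposition and Taylor's formula give, uniformly,
$$h^{-2m}W(\nabla u^hG^{-1/2})=\big(\tfrac12+o(1)\big)\,q(x',E^h). \tag{7}$$

### 3.2. Rigidity

We now use the geometric rigidity estimate [FJM, Theorem 3.1]. For a bounded connected Lipschitz domain $U\subset\mathbb R^3$ and $v\in H^1(U;\mathbb R^3)$, some $Q\in SO(3)$ satisfies
$$\|\nabla v-Q\|_{L^2(U)}\le C_U\|\operatorname{dist}(\nabla v,SO(3))\|_{L^2(U)}.$$
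The constant is invariant under dilations, and it is uniform over uniformly bi-Lipschitz equivalent domains [FJM2]. The gluing argument below is standard; compare [FJM2] and [C, Lemma 3.2]. We will not need the glued field to take values in $SO(3)$.

**Lemma 4.** *Let $\mathcal E^h(u)\le Ch^{2m}$ with $h$ small, and put $F=\nabla u(\nabla Y)^{-1}$. There are $A\in H^1(\omega;\mathbb R^{3\times3})$ and $Q\in SO(3)$ with*
$$\|F-A\|+\|\operatorname{dist}(A,SO(3))\|\le Ch^m,\qquad\|A-Q\|_{H^1(\omega)}\le Ch^n .$$

*Proof.* The matrix $\nabla YG^{-1/2}$ is within $O(h^m)$ of $SO(3)$, so $\|\operatorname{dist}(F,SO(3))\|\le Ch^m$.

Take a partition of unity $\phi_k$ subordinate to the discs of radius $h$ centred on $h\mathbb Z^2$, with $|\nabla\phi_k|\le C/h$. Discard the discs that miss $\omega$. If the $k$-th disc lies in $\omega$, call it $U_k$. Otherwise it contains a boundary point. In Cartesian coordinates centred at that point, $\omega$ is locally $\{\eta>\psi(\xi)\}$ with $\psi$ Lipschitz, and we take
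$$U_k=\{|\xi|<2h,\ 0<\eta-\psi(\xi)<Lh\},$$
with $L$ large and fixed. The sets $U_k\subset\omega$ have bounded overlap, and $\phi_k=0$ on $\omega\setminus U_k$.

On each cell $U_k\times(-h/2,h/2)$ the map $Y$ is uniformly bi-Lipschitz, because its gradient varies by $O(h)$ on a ball containing the cell (after a smooth extension of $Y$). The images of the cells are thus uniformly bi-Lipschitz equivalent to a cube of side $h$. Rigidity applied to $u\circ Y^{-1}$ on these images gives rotations $Q_k$ with
$$\sum_k\|\mathbf 1_{U_k}(F-Q_k)\|^2\le Ch^{2m}.$$
Put $A=\sum\phi_kQ_k$. Then
$$A-F=\sum\phi_k(Q_k-F),\qquad\partial_iA=\sum\partial_i\phi_k\,(Q_k-F).$$
Hence $\|A-F\|+h\|\nabla A\|\le Ch^m$, which gives the first bound. By Poincaré's inequality, $A$ is within $Ch^n$ of its mean in $H^1$. That mean is therefore within $Ch^n$ of some rotation $Q$. $\square$

### 3.3. Proof of (a) and (b)

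In (b) we may pass to a subsequence realising the lower limit, and assume that this limit is finite. So Lemma 4 applies in both cases, giving $F^h$, $A^h$ and $Q^h$.

**Normalisation.** We may take $Q^h=I$. In (a), choose $\rho^h$ so that this holds and $\int_\omega\bar v^h=0$. In (b), Lemma 4 gives
$$h^n\nabla V^h[u^h]=(Q^h-I)\int\nabla'Y\,ds+O_{L^2}(h^n).$$
The integral converges uniformly to $\nabla y_0$, which has rank two. Since rotations preserve cross products, $|Q^h-I|\le Ch^n$. So Lemma 4 also holds with $I$ in place of $Q^h$.

**Compactness.** We have
$$\nabla v^h=h^{-n}(F^h-I)\nabla Y=h^{-n}(A^h-I)B_0+O_{L^2}(h).$$
By Rellich's theorem, along a subsequence $\nabla v^h$ converges in $L^2(\Omega^1)$ to some $M\in H^1(\omega;\mathbb R^{3\times3})$. Hence $\bar v^h\to V$ in $H^1$, where $M=[\nabla V,p]$, $V\in H^2$ and $p\in H^1$.

Every rotation satisfies $\operatorname{sym}(Q-I)=-\frac12(Q-I)^T(Q-I)$. Comparing a matrix $A$ with a nearest rotation therefore gives
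$$|\operatorname{sym}(A-I)|\le\operatorname{dist}(A,SO(3))+2|A-I|^2 .$$
Since $H^1(\omega)\subset L^4(\omega)$, it follows that $\|\operatorname{sym}(F^h-I)\|\le C(h^m+h^{2n})\le Ch^m$. Thus
$$\ell^h=h^{-m}\nabla Y^T\operatorname{sym}(F^h-I)\nabla Y$$
is bounded in $L^2$. In particular $\operatorname{sym}(B_0^TM)=\lim h\ell^h=0$. So $V\in\mathcal V$, and $p$ is its associated field. This proves (a).

**The limit strain.** Along a further subsequence, $\ell^h\rightharpoonup\ell$ in $L^2$. In the sense of distributions,
$$\partial_s\ell^h_{\rm tan}=\operatorname{sym}\big((\nabla'\partial_3Y)^T\nabla'v^h+(\nabla'Y)^T\nabla'\partial_3v^h\big)\longrightarrow\kappa(V).$$
So $\ell_{\rm tan}=S(x')+s\kappa(V)$, where $S$ is the weak limit of
$$\int\ell^h_{\rm tan}\,ds=\operatorname{sym}\big(\nabla y_0^T\nabla(\bar v^h/h)\big)+\int s\operatorname{sym}(\nabla b_1^T\nabla'v^h)\,ds+O_{L^2}(h).$$
The first term on the right lies in $\mathcal S$. The second tends to $0$, because $\nabla'v^h\to\nabla V$ and $V$ does not depend on $s$. Hence $S\in\mathcal S$.

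**The lower bound.** As in [FJM], we restrict to a good set. Let $\chi^h$ be the indicator function of $\{|\nabla v^h|\le h^{-1/4}\}$. Then $\chi^h\to1$ in measure. Since $n\ge2$, (6) gives $\chi^hE^h\rightharpoonup\ell+s^mD$ in $L^2$. By (7), weak lower semicontinuity, the definition of $\mathcal Q_2$, and (5),
$$\liminf h^{-2m}\mathcal E^h(u^h)\ge\frac12\int_{\Omega^1}q(x',\ell+s^mD)\ge\mathcal I(V).\qquad\square$$

### 3.4. Proof of (c)

A frequency cutoff replaces the $W^{2,\infty}$ truncation used in [L], and a density argument replaces the explicit correctors.

Extend $V$ and $p$ to $H^2(\mathbb R^2)$ and $H^1(\mathbb R^2)$. Define $V_h$ and $p_h$ by restricting their Fourier transforms to $|\xi|\le1/h$. Put $M=[\nabla V,p]$ and $M_h=[\nabla V_h,p_h]$. By Plancherel and Cauchy–Schwarz,
$$M_h\to M\ \text{ in }H^1,\qquad\|M_h-M\|_{L^2}=o(h),\qquad\|M_h\|_{C^1}\le C/h .$$

Fix $w\in C^\infty(\bar\omega;\mathbb R^3)$ and $\zeta\in C^\infty(\overline{\Omega^1};\mathbb R^3)$. Take $u^h=Y+h^nv^h$, where
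$$v^h=V_h+tp_h+hw+h^2\int_0^s\zeta(x',s')\,ds' .$$
Then $\bar v^h\to V$ in $H^1$, and
$$\nabla v^h=M_h+h[s\nabla p_h+\nabla w,\ \zeta]+O(h^2).$$
So $\nabla v^h$ is bounded in $L^4$, and $h^n\nabla v^h\to0$ uniformly. Since $\nabla Y=B_0+hsB_1+O(h^2)$ and $\operatorname{sym}(B_0^TM)=0$ on $\omega$,
$$\ell^h\to\ell:=\operatorname{sym}\big(sB_1^TM+B_0^T[s\nabla p+\nabla w,\ \zeta]\big)\quad\text{strongly in }L^2 .$$
By (6) and (7),
$$h^{-2m}\mathcal E^h(u^h)\to\frac12\int_{\Omega^1}q(x',\ell+s^mD). \tag{8}$$

The field $\zeta$ enters $\ell$ only through $\operatorname{sym}(B_0^T\zeta\otimes e_3)$. Such terms are dense among the symmetric $L^2$ fields with zero tangential block. Moreover,
$$\ell_{\rm tan}=\operatorname{sym}(\nabla y_0^T\nabla w)+s\kappa(V),$$
and the first term ranges over a dense subset of $\mathcal S$. By the definition of $\mathcal Q_2$ and by (5), the infimum over $w$ and $\zeta$ of the limit in (8) is $\mathcal I(V)$. A diagonal argument proves (c). $\square$

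## 4. Midplates with holes

Sections 2.2 and 2.3 prove (iii)⇒(ii)⇒(i) for every $\omega$. To finish the last sentence of Theorem 1, we prove (ii)⇒(iii).

Let $\mathcal E^h(u^h)\le Ch^{2n+2}$. Then (i) holds. By Section 2.4, each disc $U\Subset\omega$ carries a solution $(y_U,B_U)$ of (2), and a map of order $n+1$ whose value and gradient at $t=0$ are $y_U$ and $B_U$. Put $J^h=\int(u^h,\nabla u^h)\,ds$. Lemma 4 on $U$ and Poincaré's inequality give rotations $Q_U^h$ and vectors $c_U^h$ with
$$J^h-(Q_U^hy_U+c_U^h,\ Q_U^hB_U)\to0\quad\text{in }L^2(U).$$

Compose $u^h$ with a rigid motion so that $(Q_U^h,c_U^h)=(I,0)$ for one fixed disc. If these pairs converge for a disc $U$, they also converge for any disc $U'$ meeting $U$, because $J^h$ converges on $U\cap U'$ and $B_{U'}$ is invertible. Since $\omega$ is connected, they converge for every disc. Hence $J^h$ converges locally to a solution $(y_0,B_0)$ of (2) on all of $\omega$. Steps 2 and 3 of Section 2.4 now give (iii). $\square$

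**Condition (i) alone does not suffice.** On the annulus $\omega=\{1<r<2\}$, in polar coordinates, take $G=dr^2+d\vartheta^2+dt^2$. This metric is flat, so (i) holds for every $n$. The circle $\{r=3/2,\ t=0\}$ is a closed geodesic.

Suppose a map $Y$ of order at least $2$ existed. Then $\nabla Y^T\nabla Y$ and $G$ would have the same Christoffel symbols at $t=0$. So $Y$ would send the circle to a nonconstant closed geodesic of Euclidean space, which is impossible. Thus (iii) fails, and therefore (ii) fails too.
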